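\documentclass[12pt]{article}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\dgh}{d_\mathrm{GH}}
\newcommand{\dis}{\mathrm{dis}}
\newcommand{\betti}{b_1}
\newcommand{\Rp}{\mathrm{R}_p}
\newcommand{\barf}{\bar{f}}

\title{A short proof that Reeb graphs approximate geodesic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M\'emoli, Okutan and Wang proved that the Reeb graph of the distance to a point approximates a compact geodesic space $X$ as well as any finite metric graph $G$ does, up to a factor $8\betti(X)+8\betti(G)+13$ in the Gromov-Hausdorff distance. We give a short, elementary proof that needs no structure theory for Reeb graphs. It yields the smaller factor $6\betti(G)+7$, which does not depend on $X$.
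\end{abstract}

{\small\noindent\textbf{Keywords---} Reeb graphs, geodesic spaces, Gromov-Hausdorff distance}

\tableofcontents

\section{Introduction}\label{sec:intro}

Can one simple construction fit a shape nearly as well as the best graph with a given number of loops? For a compact geodesic space $X$ there is a natural candidate. Fix a point $p$, and collapse each connected component of each sphere centered at $p$. The result is the \emph{Reeb metric graph} $\Rp$. The main theorem of M\'emoli, Okutan and Wang \cite[Theorem~6]{mow} states that, for every finite metric graph $G$,
\begin{equation}\label{eq:mow}
\dgh(X,\Rp)\leq (8\betti(X)+8\betti(G)+13)\,\dgh(X,G),
\end{equation}
where $\betti$ is the first Betti number. Earlier, Chazal, Huang and Sun \cite{chs,cs} had obtained a bound of this type assuming that $\Rp$ is a finite graph. Their constant involves the product of $\betti(\Rp)$ and the number of short edges of $G$. Under the same assumption, Gelbukh \cite{gelbukh} sharpened such bounds by using the co-rank of $\pi_1(X)$ in place of $\betti(X)$.

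The difficulty is that $\Rp$ need not be a finite graph. In \cite{mow}, inequality \eqref{eq:mow} is deduced from a stability theorem, which compares two Reeb graphs by cutting paths in each of them into boundedly many monotone pieces. To do this in $\Rp$, the authors first show that it has a finite graph as a core when $\betti(X)<\infty$. That structure theorem takes most of the work: it rests on smoothings of Reeb graphs, their continuity and homology, and limits of finite graphs and of their cores.

In this paper we avoid both theorems by comparing $\Rp$ directly with $X$. The quotient map $X\to\Rp$ is $1$-Lipschitz, so only one inequality needs proof: a short path in $\Rp$ must force its endpoints to be close in $X$. We follow the path by a finite chain of points of $X$, move the chain to $G$, and erase its loops there. \emph{Monotone pieces are then counted only in $G$}, which is finite by hypothesis. In Theorem~\ref{thm:approximation} this gives \eqref{eq:mow} with the constant $6\betti(G)+7$, also when $\betti(X)=\infty$. An example in Section~\ref{sec:example} shows that this order of growth is optimal.

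The individual steps have precedents. The monotone pieces of a simple path are counted by Chazal and Sun \cite[Section~3.2]{cs}, and Zinov'ev \cite{zinovev} cuts paths in a similar way. Loop erasure and the transfer of chains through a correspondence also occur in \cite{cs}. Approximately lifting a path and then comparing heights at boundedly many times is the method of \cite[Lemmas~3.9 and~5.2, Theorem~5]{mow}. In coarse graph theory, a related principle bounds additive distortion by the number of rooted geodesics needed to cover a geodesic \cite{cv}. Our contribution is the one-sided arrangement of these steps, which makes the structure of $\Rp$ irrelevant. We neither use nor reprove the structure and stability theorems of \cite{mow}, and every lemma we need is proved below.

\section{Reeb Metric Graphs}\label{sec:reeb}

Throughout, $(X,d_X)$ is a compact geodesic space, $p\in X$, and $f:=d_X(p,\cdot)$. We use the definitions of \cite{mow}.

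\begin{definition}[Reeb metric graph]
A \emph{contour} is a connected component of a level set of $f$. Let $\Rp$ be the set of contours with the quotient topology, let $\pi:X\to\Rp$, $x\mapsto[x]$, be the quotient map, and put $\barf([x]):=f(x)$. For a continuous path $\beta:[0,1]\to\Rp$, let $L_f(\beta)$ be the total variation of $\barf\circ\beta$. Define
$$d_p([x],[x']):=\inf\{L_f(\beta):\ \beta(0)=[x],\ \beta(1)=[x']\}.$$
\end{definition}

\begin{definition}[Gromov-Hausdorff distance]
A \emph{correspondence} between bounded metric spaces $Y$ and $Z$ is a set $C\subseteq Y\times Z$ that projects onto both factors. Its \emph{distortion} is
$$\dis(C):=\sup_{(y,z),(y',z')\in C}|d_Y(y,y')-d_Z(z,z')|,$$
and $\dgh(Y,Z):=\frac12\inf_C\dis(C)$. The distortion of a surjective map is that of its graph.
\end{definition}

The next lemma is all that we need to know about the topology of $\Rp$.

\begin{lemma}\label{lem:open}
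Let $I\subseteq\R$ be an open interval and $U$ a connected component of $f^{-1}(I)$. Then $\pi^{-1}(\pi(U))=U$, and $\pi(U)$ is open in $\Rp$.
\end{lemma}
\begin{proof}
A contour that meets $U$ is a connected subset of $f^{-1}(I)$, so it lies in $U$. This is the first claim. Balls in a geodesic space are connected, so $U$ is open in $X$. By the definition of the quotient topology, $\pi(U)$ is open.
\end{proof}

\begin{proposition}\label{prop:lipschitz}
We have $d_p([x],[x'])\leq d_X(x,x')$ for all $x,x'\in X$, and $d_p$ is a metric.
\end{proposition}
\begin{proof}
If $\gamma$ is a geodesic from $x$ to $x'$, then $L_f(\pi\circ\gamma)\leq d_X(x,x')$ because $f$ is $1$-Lipschitz. This proves the inequality.

Clearly $d_p$ is a pseudometric. Suppose that $d_p([x],[x'])=0$. For each open interval $I$ centered at $f(x)$, some path from $[x]$ to $[x']$ stays in $\barf^{-1}(I)$. By Lemma~\ref{lem:open}, $x$ and $x'$ lie in the same component $U_I$ of $f^{-1}(I)$. The closures of the sets $U_I$ are nested, compact and connected, so their intersection is connected \cite[Corollary~6.1.19]{engelking}. It contains $x$ and $x'$ and lies in a level set of $f$. Hence $[x]=[x']$.
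\end{proof}

\section{Gromov-Hausdorff Approximation by Reeb Metric Graphs}\label{sec:approximation}

In this section $G$ is a finite metric graph, that is, a finite connected graph with positive edge lengths, regarded as a geodesic space. Loops and multiple edges are allowed. Our main result is the following.

\begin{theorem}[Approximation]\label{thm:approximation}
For every compact geodesic space $X$, every $p\in X$ and every finite metric graph $G$,
$$\dgh(X,\Rp)\leq\tfrac12\,\dis(\pi)\leq(6\betti(G)+7)\,\dgh(X,G).$$
In particular, \eqref{eq:mow} holds.
\end{theorem}

The proof comes at the end of the section. It uses chains of points that carry approximate values of the distance to the base point.

\begin{definition}[Chain]
Let $(Z,o)$ be a pointed metric space and $r>0$. An \emph{$r$-chain} from $z_0$ to $z_n$ is a sequence of points $z_0,\dots,z_n\in Z$, with \emph{labels} $a_0,\dots,a_n\in\R$, such that
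$$d_Z(z_{i-1},z_i)\leq r\quad(1\leq i\leq n),\qquad |d_Z(o,z_i)-a_i|\leq r\quad(0\leq i\leq n).$$
Its \emph{cost} is $\sum_{i=1}^n|a_i-a_{i-1}|$.
\end{definition}

First, a path in $\Rp$ gives arbitrarily fine chains in $X$.

\begin{lemma}\label{lem:chain}
Let $\beta$ be a path in $\Rp$ from $[x]$ to $[x']$, and let $\eta>0$. Then $(X,p)$ contains an $\eta$-chain from $x$ to $x'$ of cost at most $L_f(\beta)$.
\end{lemma}
\begin{proof}
Consider the components $U$ of the sets $f^{-1}(I)$, where $I$ ranges over the open intervals of length $\eta$. By Lemma~\ref{lem:open}, the sets $\pi(U)$ form an open cover of $\Rp$. The Lebesgue number lemma on $[0,1]$ gives $0=t_0<\dots<t_m=1$ and such components $U_1,\dots,U_m$ with $\beta([t_{j-1},t_j])\subseteq\pi(U_j)$. Choose $u_j\in X$ with $[u_j]=\beta(t_j)$, taking $u_0=x$ and $u_m=x'$.

By Lemma~\ref{lem:open}, both $u_{j-1}$ and $u_j$ lie in $U_j$. Since $U_j$ is connected, it contains a finite sequence from $u_{j-1}$ to $u_j$ with steps at most $\eta$. Give all terms of this sequence the label $f(u_j)$, and write the $m$ sequences one after another. As $f$ varies by at most $\eta$ on each $U_j$, we obtain an $\eta$-chain. Its cost is $\sum_{j=2}^m|f(u_j)-f(u_{j-1})|\leq L_f(\beta)$.
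\end{proof}

Now we turn to $G$. Fix $q\in G$ and put $g:=d_G(q,\cdot)$. A subdivision of $G$ is \emph{adapted} if $q$ is a vertex and $g$ has constant slope $1$ or $-1$ along each edge. Any subdivision having $q$ as a vertex can be refined to an adapted one. Indeed, on an edge of length $\ell$ from $v$ to $w$, the value of $g$ at arclength $s$ is $\min(g(v)+s,\ g(w)+\ell-s)$, and it suffices to add a vertex where these two expressions agree.

\begin{lemma}\label{lem:monotone}
In an adapted subdivision, every simple edge path splits into at most $2\betti(G)+2$ subpaths along which $g$ is monotone.
\end{lemma}
\begin{proof}
Let $V$ and $E$ be the sets of vertices and edges, and assign each edge to its endpoint with the larger value of $g$. Each vertex $v\neq q$ receives at least one edge, namely the first edge of a geodesic from $v$ to $q$. Suppose that $g$ has $k$ interior local maxima along the path. Since the path is simple, they are distinct vertices, and each of them receives at least two edges. Hence $|E|\geq|V|-1+k$, that is, $k\leq|E|-|V|+1=\betti(G)$. Maxima and minima alternate, so the path has at most $2k+1$ interior turning points.
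\end{proof}

It follows that a chain in $G$ cannot travel much farther than its cost.

\begin{lemma}\label{lem:graph}
If $(G,q)$ contains an $r$-chain from $y$ to $y'$ of cost $c$, then
$$d_G(y,y')\leq c+6(\betti(G)+1)\,r.$$
\end{lemma}
\begin{proof}
Let the chain have points $y_0,\dots,y_n$ and labels $a_0,\dots,a_n$. Take an adapted subdivision in which every $y_i$ is a vertex. Join consecutive points of the chain by geodesics to get a walk from $y$ to $y'$. On the geodesic from $y_{i-1}$ to $y_i$, give each vertex the label $a_{i-1}$ or $a_i$ of a nearest endpoint. That endpoint is within distance $r/2$, so:
\begin{enumerate}
\item[i)] the label of each term of the walk differs from its $g$-value by at most $3r/2$;
\item[ii)] the indices of the labels are nondecreasing along the walk.
\end{enumerate}
As long as some vertex occurs twice in the walk, delete the terms after its first occurrence, up to and including the second. This preserves i) and ii), and it ends with a simple edge path from $y$ to $y'$.

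By Lemma~\ref{lem:monotone}, there are vertices $y=w_0,\dots,w_m=y'$ in order on this path, with $m\leq2\betti(G)+2$, between which $g$ is monotone. The piece from $w_{j-1}$ to $w_j$ has length $|g(w_j)-g(w_{j-1})|$. Let $a_{i_j}$ be the label of $w_j$. Using i) and then ii), we get
$$d_G(y,y')\leq\sum_{j=1}^m|g(w_j)-g(w_{j-1})|\leq\sum_{j=1}^m\big(|a_{i_j}-a_{i_{j-1}}|+3r\big)\leq c+3mr.\qedhere$$
\end{proof}

It remains to carry the chain of Lemma~\ref{lem:chain} over to $G$.

\begin{proof}[Proof of Theorem~\ref{thm:approximation}]
Let $C$ be a correspondence between $X$ and $G$, put $\varepsilon:=\dis(C)$, and choose $q$ with $(p,q)\in C$. Let $x,x'\in X$, let $\beta$ be a path from $[x]$ to $[x']$, and let $\eta>0$. Take the $\eta$-chain $x_0,\dots,x_n$ given by Lemma~\ref{lem:chain}, and choose $y_i$ with $(x_i,y_i)\in C$. Then
$$d_G(y_{i-1},y_i)\leq d_X(x_{i-1},x_i)+\varepsilon\qquad\text{and}\qquad|d_G(q,y_i)-d_X(p,x_i)|\leq\varepsilon.$$
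So $y_0,\dots,y_n$, with the same labels, is an $(\eta+\varepsilon)$-chain in $(G,q)$ of cost at most $L_f(\beta)$. By Lemma~\ref{lem:graph},
$$d_X(x,x')\leq d_G(y_0,y_n)+\varepsilon\leq L_f(\beta)+6(\betti(G)+1)(\eta+\varepsilon)+\varepsilon.$$
Let $\eta\to0$ and take the infimum over $\beta$. Together with Proposition~\ref{prop:lipschitz}, this gives
$$0\leq d_X(x,x')-d_p([x],[x'])\leq(6\betti(G)+7)\,\varepsilon.$$
Thus $2\,\dgh(X,\Rp)\leq\dis(\pi)\leq(6\betti(G)+7)\,\dis(C)$. Taking the infimum over $C$ finishes the proof.
\end{proof}

\begin{corollary}
Let $\delta_n(X)$ be the infimum of $\dgh(X,G)$ over all finite metric graphs $G$ with $\betti(G)\leq n$. Then $\dgh(X,\Rp)\leq(6n+7)\,\delta_n(X)$ for all $p\in X$ and $n\geq0$.
\end{corollary}

\section{Dependence on the First Betti Number}\label{sec:example}

This section is not needed for the proof above. It shows that a constant depending only on $\betti(G)$ must grow linearly. Compare the example on diameters of bands in \cite[Section~3.3]{cs}.

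\begin{proposition}
For each integer $n\geq3$ there are a compact geodesic space $X$, a point $p\in X$ and a finite metric graph $G$ with $\betti(G)=n$ such that
$$\dgh(X,G)\leq1\qquad\text{and}\qquad\dgh(X,\Rp)\geq(n-2)/2.$$
\end{proposition}
\begin{proof}
Start with the strip $[0,n]\times[0,1]$ in the $\ell^\infty$ metric. Join a new point $p$ to each of $(0,0),(1,0),\dots,(n,0)$ by a segment of length $n$, and attach a tail of length $n$ at each of $(0,1)$ and $(n,1)$. Let $X$ be the resulting geodesic space. Let $G$ be the graph obtained by projecting the strip onto $[0,n]$, so that $\betti(G)=n$.

The projection $X\to G$ is $1$-Lipschitz. A geodesic of $G$ lifts to a path between any prescribed preimages of its endpoints, if we run along the bottom of the strip and add at most two vertical segments of length at most $1$. Hence the projection has distortion at most $2$, and $\dgh(X,G)\leq1$. The tips of the tails are at distance $3n$ in $G$, so $\diam(X)\geq3n$.

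On the top side of the strip, $f$ is constantly $n+1$, so this side lies in one contour. Every point of $X$ is within $n+1$ of it, and Proposition~\ref{prop:lipschitz} gives $\diam(\Rp)\leq2n+2$. Therefore $\dgh(X,\Rp)\geq\frac12(\diam(X)-\diam(\Rp))\geq(n-2)/2$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{cv}
D.~Chakraborty and Y.~Vax\`es.
Additive quasi-isometry via rooted graph partitions and layering partition.
arXiv:2609.36186, 2026.

\bibitem{chs}
F.~Chazal, R.~Huang, and J.~Sun.
Gromov-Hausdorff approximation of filamentary structures using Reeb-type graphs.
\emph{Discrete Comput. Geom.}, 53:621--649, 2015.

\bibitem{cs}
F.~Chazal and J.~Sun.
Gromov-Hausdorff approximation of metric spaces with linear structure.
arXiv:1305.1172, 2013.

\bibitem{engelking}
R.~Engelking.
\emph{General Topology}.
Heldermann, Berlin, 1989.

\bibitem{gelbukh}
I.~Gelbukh.
Approximation of metric spaces by Reeb graphs: cycle rank of a Reeb graph, the co-rank of the fundamental group, and large components of level sets on Riemannian manifolds.
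arXiv:1903.00777, 2019.

\bibitem{mow}
F.~M\'emoli, O.~B. Okutan, and Q.~Wang.
Metric graph approximations of geodesic spaces.
arXiv:1809.05566, first posted in 2018. Numbering refers to the revised, three-author version.

\bibitem{zinovev}
N.~A. Zinov'ev.
Approximation of a surface with small area by a graph.
\emph{St. Petersburg Math. J.}, 17(3):435--442, 2006.

\end{thebibliography}

\end{document}
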